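\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}

\title[A direct proof of the optimal Hardy--Littlewood exponents]{A direct proof of the optimal Hardy--Littlewood exponents for $m$-linear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aron, N\'u\~nez-Alarc\'on, Pellegrino and Serrano-Rodr\'iguez determined all the mixed sums of coefficients that are bounded by the norm of an $m$-linear operator $\ell_{p_1}\times\cdots\times\ell_{p_m}\to Y$, when $Y$ is infinite-dimensional, has cotype $\cot Y$, and $\frac1{p_1}+\cdots+\frac1{p_m}<\frac1{\cot Y}$. We give a short proof of their theorem. The mixed sum defines a probability on the set of multi-indices, and the inequality follows by applying the definition of cotype to $m$ explicit vectors, which are powers of the marginals of that probability. The optimal constant $1$ of the scalar-valued case comes out with no interpolation. The necessity of the exponents needs only a weak form of the Maurey--Pisier theorem, of which we include a one-page proof.
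\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is $\mathbb R$ or $\mathbb C$, the $e_j$ are the unit vectors of $\ell_p$, and for $p=\infty$ we read $\ell_p$ as $c_0$ and $1/p$ as $0$. Given $q_1,\dots,q_m\in(0,\infty)$ and a finite or infinite array $b=(b_{\bj})$ of nonnegative numbers, indexed by $\bj=(j_1,\dots,j_m)$, we write
\[
\|b\|_{q_1,\dots,q_m}:=\Bigg(\sum_{j_1}\bigg(\sum_{j_2}\cdots\Big(\sum_{j_m}b_{\bj}^{\,q_m}\Big)^{\frac{q_{m-1}}{q_m}}\cdots\bigg)^{\frac{q_1}{q_2}}\Bigg)^{\frac1{q_1}}.
\]
This quantity is nonincreasing in each $q_k$. For an $m$-linear operator $A$ on $\ell_{p_1}\times\cdots\times\ell_{p_m}$, where $p_k\in[1,\infty]$, the array $(\|A(e_{j_1},\dots,e_{j_m})\|)_{\bj}$ is denoted by $|A|$, and
\[
\sigma_k:=\frac1{p_k}+\cdots+\frac1{p_m}\qquad(k=1,\dots,m).
\]

Estimates of $|A|$ in terms of $\|A\|$ on $\ell_p$ spaces go back to the work of Hardy and Littlewood \cite{HL} on bilinear forms. One of their inequalities has the following sharp mixed version.

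\begin{theorem}\label{OT}
(See Osikiewicz and Tonge \cite{OT}) If $1<p_2\le2<p_1$ and $\sigma_1<1$, every continuous bilinear form $A$ on $\ell_{p_1}\times\ell_{p_2}$ satisfies
\[
\big\||A|\big\|_{\frac1{1-\sigma_1},\frac1{1-\sigma_2}}\le\|A\|.
\]
\end{theorem}

Aron, N\'u\~nez-Alarc\'on, Pellegrino and Serrano-Rodr\'iguez extended this to $m$ variables by way of a vector-valued result, which is the subject of this note.

\begin{maintheorem}
(See \cite[Theorem 2.2]{ANPS} and Theorem \ref{main} below) Suppose that $Y$ is an infinite-dimensional Banach space of cotype $r=\cot Y$ and that $\sigma_1<1/r$. An estimate
\[
\big\||A|\big\|_{q_1,\dots,q_m}\le C\|A\|
\]
holds for all continuous $m$-linear $A:\ell_{p_1}\times\cdots\times\ell_{p_m}\to Y$ precisely when $\frac1{q_k}\le\frac1r-\sigma_k$ for every $k$.
\end{maintheorem}

The proof in \cite{ANPS} is an induction on $m$ in which the range space changes at each step. One index is absorbed into a space $\ell_\lambda(Y)$, the cotype of that space is invoked, and the remaining exponents are recomputed. Later work offers two other routes to the inequality. Both start from the fact that multilinear operators into a space of cotype $r$ are multiple $(r,1)$-summing \cite[Theorem 3.2]{BPV}. One may continue with the inclusion theorem of Albuquerque and Rezende \cite[Theorem 3]{AR}, which is proved by induction from the linear inclusion theorem and Minkowski's inequality. Or one may use the inequality for nonnegative forms of N\'u\~nez-Alarc\'on, Pellegrino and Serrano-Rodr\'iguez \cite[Theorem 1.3]{NPS}, which is proved by induction through auxiliary forms on new $\ell_p$ spaces.

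In all these arguments the exponents are gained one at a time. We obtain them together, by writing down the vectors on which $A$ has to be tested. No auxiliary operator or space appears, and neither H\"older's nor Minkowski's inequality is needed for the estimate. Apart from the definition of cotype, it rests on the fact that an event is at least as likely as any event it contains. The bilinear case shows the idea.

\begin{example}
Let $(b_{ij})$ be a finite matrix with positive entries and put $\frac1{\lambda_k}=\frac1r-\sigma_k$. Let $R_i$ be the $\ell_{\lambda_2}$ norm of the $i$-th row, and normalize so that $\|b\|_{\lambda_1,\lambda_2}=1$. Then $\mu_{ij}=R_i^{\lambda_1-\lambda_2}b_{ij}^{\lambda_2}$ is a probability, so
\[
x_i=\Big(\sum_j\mu_{ij}\Big)^{1/p_1},\qquad y_j=\Big(\sum_i\mu_{ij}\Big)^{1/p_2}
\]
define unit vectors of $\ell_{p_1}$ and $\ell_{p_2}$. As $b_{ij}x_i=\mu_{ij}^{1/\lambda_2}$ and $y_j\ge\mu_{ij}^{1/p_2}$, we get $\sum_{i,j}(b_{ij}x_iy_j)^r\ge1$. When $b=|A|$, cotype $r$ bounds this sum by a multiple of $\|A\|^r$.
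\end{example}

The theorem is proved in Section \ref{s2}. In Section \ref{s3} we deduce the $m$-linear version of Theorem \ref{OT} with its optimal constant, which was found in \cite{ANPS} by complex interpolation. For the necessity of the exponents we use the diagonal operators of \cite{ANPS}, built there from the Maurey--Pisier theorem. A reader who grants that theorem needs only Section \ref{s2}. In Section \ref{s4} we prove the part of it that is used, from the Dvoretzky--Rogers lemma and the finite Ramsey theorem.

\section{Sharp exponents: vector-valued case}\label{s2}

The letter $\varepsilon$, with indices, always denotes independent uniformly distributed signs. A Banach space $Y$ has \emph{cotype} $r\in[2,\infty)$ if, for some $K$ and all finite families in $Y$,
\begin{equation}\label{cot}
\sum_j\|y_j\|^r\le K^r\,\E\Big\|\sum_j\varepsilon_jy_j\Big\|^r .
\end{equation}
As is well known, the choice of moment on the right does not affect the notion. We write $K_r(Y)$ for the least $K$, and $\cot Y$ for the infimum of the cotypes of $Y$. When $\sigma_1<1/r$, we define $\lambda_1,\dots,\lambda_m$ by
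\[
\frac1{\lambda_k}+\sigma_k=\frac1r .
\]

Up to taking $r$-th powers, the statement of the next lemma is the inequality for nonnegative forms in \cite{NPS}; see \cite[Theorem 5]{HL} for $m=2$ and \cite[Proposition 3.1]{Bay} for equal exponents. Our contribution is the explicit choice of vectors that proves it. Lower bounds for nonnegative hypermatrices in terms of slice sums, as in \cite{Nik}, are similar in spirit.

\begin{lemma}\label{marg}
Let $\sigma_1<1/r$ and let $b$ be a nonnegative array on $\{1,\dots,n\}^m$. There are nonnegative $x^{(k)}\in\mathbb R^n$ with $\|x^{(k)}\|_{p_k}\le1$, $k=1,\dots,m$, such that
\[
\|b\|_{\lambda_1,\dots,\lambda_m}^r\le\sum_{\bj}\big(b_{\bj}\,x^{(1)}_{j_1}\cdots x^{(m)}_{j_m}\big)^r .
\]
\end{lemma}

\begin{proof}
By continuity and compactness of the unit balls, we may assume that all $b_{\bj}>0$. Name the successive stages of the mixed sum:
\[
S_m=b,\qquad S_{k-1}(j_1,\dots,j_{k-1})=\Big(\sum_{j_k}S_k(j_1,\dots,j_k)^{\lambda_k}\Big)^{1/\lambda_k},
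\]
so that $S_0=\|b\|_{\lambda_1,\dots,\lambda_m}$. The function $\pi_k=(S_k/S_{k-1})^{\lambda_k}$ depends only on $j_1,\dots,j_k$, and its sum over $j_k$ is $1$. Hence $\mu=\pi_1\cdots\pi_m$ is a probability on $\{1,\dots,n\}^m$, and $\pi_1\cdots\pi_k$ is the probability that the first $k$ coordinates are $j_1,\dots,j_k$.

Let $\mu_k(i)$ be the probability that the $k$-th coordinate is $i$, and set
\[
x^{(k)}_i=\mu_k(i)^{1/p_k}.
\]
Then $\|x^{(k)}\|_{p_k}=1$. Since $b_{\bj}=S_0\prod_k\pi_k^{1/\lambda_k}$ and $\mu_k(j_k)\ge\pi_1\cdots\pi_k$,
\[
b_{\bj}\prod_{k=1}^m x^{(k)}_{j_k}\ \ge\ S_0\prod_{k=1}^m\pi_k^{1/\lambda_k}(\pi_1\cdots\pi_k)^{1/p_k}
=S_0\prod_{k=1}^m\pi_k^{1/\lambda_k+\sigma_k}=S_0\,\mu(\bj)^{1/r}.
\]
Raise to the power $r$ and sum over $\bj$.
\end{proof}

The second lemma supplies the examples. It follows at once from the Maurey--Pisier theorem (\cite{MP}; see \cite[Chapter 14]{DJT}), which gives the same conclusion even for $t=\cot Y$. An independent proof is in Section \ref{s4}.

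\begin{lemma}\label{test}
Let $Y$ be an infinite-dimensional Banach space and $1\le t<\cot Y$. There is $M$ such that, for every $n$, one can find $z_1,\dots,z_n\in Y$ with
\[
\|z_j\|\ge1\qquad\text{and}\qquad\Big\|\sum_{j=1}^na_jz_j\Big\|\le M\|a\|_t\quad(a\in\K^n).
\]
\end{lemma}

\begin{theorem}\label{main}
Let $Y$ be an infinite-dimensional Banach space of cotype $r=\cot Y$, let $\frac1{p_1}+\cdots+\frac1{p_m}<\frac1r$, and let $q_1,\dots,q_m>0$. These two conditions are equivalent:

(a) For some $C\ge1$, every continuous $m$-linear $A:\ell_{p_1}\times\cdots\times\ell_{p_m}\to Y$ satisfies
\[
\big\||A|\big\|_{q_1,\dots,q_m}\le C\|A\|.
\]

(b) For $k=1,\dots,m$,
\[
q_k\ge\lambda_k=\frac{r}{1-\big(\frac1{p_k}+\cdots+\frac1{p_m}\big)r}.
\]

When they hold, one can take $C=K_r(Y)^m$.
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a). It suffices to treat $q_k=\lambda_k$, and to bound the restriction $b$ of $|A|$ to $\{1,\dots,n\}^m$ for every $n$. Take the vectors $x^{(k)}$ of Lemma \ref{marg}. The random vector $\xi_k=\sum_{i=1}^n\varepsilon^{(k)}_ix^{(k)}_ie_i$ lies in the unit ball of $\ell_{p_k}$. Using \eqref{cot} once in each variable, as in \cite{BPV},
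\begin{align*}
\|b\|^r_{\lambda_1,\dots,\lambda_m}
&\le\sum_{\bj}\big\|A\big(x^{(1)}_{j_1}e_{j_1},\dots,x^{(m)}_{j_m}e_{j_m}\big)\big\|^r\\
&\le K_r(Y)^{mr}\,\E\|A(\xi_1,\dots,\xi_m)\|^r\le K_r(Y)^{mr}\|A\|^r .
\end{align*}

(a)$\Rightarrow$(b). Fix $k$ and $1\le t<r$, and take $z_1,\dots,z_n$ from Lemma \ref{test}. Following \cite{ANPS} (see also \cite{NPS2}), let
\begin{equation}\label{diag}
A(u^{(1)},\dots,u^{(m)})=u^{(1)}_1\cdots u^{(k-1)}_1\sum_{j=1}^nu^{(k)}_j\cdots u^{(m)}_j\,z_j .
\end{equation}
As $\sigma_k<1/t$, H\"older's inequality gives $\|A\|\le Mn^{1/t-\sigma_k}$. The only nonzero coefficients of $A$ are the $z_j$, in the positions $(1,\dots,1,j,\dots,j)$, so (a) yields
\[
n^{1/q_k}\le\Big(\sum_{j=1}^n\|z_j\|^{q_k}\Big)^{1/q_k}=\big\||A|\big\|_{q_1,\dots,q_m}\le CMn^{1/t-\sigma_k}.
\]
Letting $n\to\infty$ and then $t\to r$, we obtain $1/q_k\le1/r-\sigma_k$.
\end{proof}

\begin{remark}\label{any}
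The first half of the proof works for any cotype $r$ of any Banach space, provided $\sigma_1<1/r$. The second half does not use that $\cot Y$ is attained. Letting $r$ decrease to $\cot Y$ in the first half, we therefore also recover \cite[Theorem 2.4]{ANPS}. That is, if $\cot Y$ is finite but possibly not attained, then (b) with $r=\cot Y$ holds if and only if (a) holds for the exponents $q_1+\eta,\dots,q_m+\eta$, for every $\eta>0$.
\end{remark}

\section{Sharp exponents and constants: scalar-valued case}\label{s3}

For $2\le r<\infty$ and scalars $a_j$,
\[
\sum_j|a_j|^r\le\Big(\sum_j|a_j|^2\Big)^{r/2}=\Big(\E\Big|\sum_j\varepsilon_ja_j\Big|^2\Big)^{r/2}\le\E\Big|\sum_j\varepsilon_ja_j\Big|^r .
\]
Summing over coordinates gives $K_r(\ell_r)=1$. So the inequality of Theorem \ref{main} holds with $C=1$ for $Y=\ell_r$, and this leads to \cite[Theorem 3.2]{ANPS} together with its best constant.

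\begin{theorem}
Let $m\ge2$, $1<p_m\le2$, $\sigma_1<1$ and $q_1,\dots,q_m>0$. There is $C$ such that $\big\||A|\big\|_{q_1,\dots,q_m}\le C\|A\|$ for all continuous $m$-linear forms $A$ on $\ell_{p_1}\times\cdots\times\ell_{p_m}$ if and only if $q_k\ge1/(1-\sigma_k)$ for every $k$. In that case the least $C$ is $1$.
\end{theorem}

\begin{proof}
For necessity use \eqref{diag} with $z_j=1$ and $t=M=1$. For sufficiency define $r\ge2$ by $1/r=1-1/p_m$. By duality, the $(m-1)$-linear operator
\[
(u^{(1)},\dots,u^{(m-1)})\mapsto\big(A(u^{(1)},\dots,u^{(m-1)},e_j)\big)_{j=1}^\infty
\]
takes values in $\ell_r$ and has norm $\|A\|$. For $k<m$ we have $\frac1r-\frac1{p_k}-\cdots-\frac1{p_{m-1}}=1-\sigma_k>0$. Thus Theorem \ref{main} and Remark \ref{any}, applied to this operator, give the inequality with $C=1$ and $q_k=1/(1-\sigma_k)$, hence for all larger exponents. The form $u^{(1)}_1\cdots u^{(m)}_1$ excludes any $C<1$.
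\end{proof}

\section{Test vectors}\label{s4}

We now prove Lemma \ref{test} without the Maurey--Pisier theorem. The plan is to take a family that is extremal for the cotype inequality and then extract a regular subfamily. It is the plan of Maurey and Pisier \cite{MP} (see also \cite{Mau}), and the use of Ramsey's theorem for such extractions is due to Brunel and Sucheston \cite{BS}. Because the endpoint $t=\cot Y$ is not required, a short finite argument is enough. We use two classical facts.

\smallskip
\emph{Dvoretzky--Rogers lemma} (see \cite[Lemma 1.3]{DJT}). Every $2n$-dimensional normed space contains $w_1,\dots,w_n$ with $\|w_j\|\ge\frac12$ and $\|\sum_ja_jw_j\|\le\|a\|_2$ for all $a\in\K^n$.

\smallskip
\emph{Ramsey's theorem} \cite{Ram}. Given $n$ and $n'$, there is $N$ such that, however the subsets of $\{1,\dots,N\}$ are coloured with two colours, some set $H$ of $n'$ elements has the following property: for each $d\le n$, all $d$-element subsets of $H$ have the same colour.

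\begin{proof}[Proof of Lemma \ref{test}]
If $t\le2$, take $z_j=2w_j$. Otherwise fix $s$ with $2<t<s<\cot Y$.

\smallskip
\emph{Step 1. For every $N$ there are $y_1,\dots,y_N\in Y$ with $\|y_i\|\ge1$ and}
\begin{equation}\label{avg}
\Big(\E\Big\|\sum_{i\in I}\varepsilon_iy_i\Big\|^s\Big)^{1/s}\le2|I|^{1/s}\qquad(I\subset\{1,\dots,N\}).
\end{equation}

Since $Y$ fails to have cotype $s$, there are an integer $h$ and a finite-dimensional subspace $F$ for which
\[
D:=\max\Big\{\sum_{i=1}^h\|v_i\|^s:\ v_i\in F,\ \ \E\Big\|\sum_{i=1}^h\varepsilon_iv_i\Big\|^s=1\Big\}\ge2N.
\]
The constraint forces $\|v_i\|\le1$, so the maximum is attained; let $(v_i)$ attain it. By homogeneity, $\sum\|f_i\|^s\le D\,\E\|\sum\varepsilon_if_i\|^s$ for every family of at most $h$ vectors $f_i\in F$. Given a nonempty $I\subset\{1,\dots,h\}$ and signs $(\theta_i)_{i\in I}$, apply this to the family formed by the single vector $\sum_{i\in I}\theta_iv_i$ and the $v_i$ with $i\notin I$. Averaging over $\theta$ gives
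\[
\E\Big\|\sum_{i\in I}\varepsilon_iv_i\Big\|^s+\sum_{i\notin I}\|v_i\|^s\le D,
\qquad\text{that is,}\qquad
\E\Big\|\sum_{i\in I}\varepsilon_iv_i\Big\|^s\le\sum_{i\in I}\|v_i\|^s .
\]
For $l\ge0$ let $N_l$ count the $i$ with $1<2^{l+1}\|v_i\|\le2$. Then $2N\le D\le\sum_lN_l2^{-ls}\le2\max_lN_l$, so $N_l\ge N$ for some $l$. Any $N$ of the corresponding vectors $2^{l+1}v_i$ will do.

\smallskip
\emph{Step 2. For every $n$ there are $z_1,\dots,z_n\in Y$ with $\|z_j\|\ge1$ and}
\begin{equation}\label{det}
\Big\|\sum_{j\in I}z_j\Big\|\le5|I|^{1/s}\qquad(I\subset\{1,\dots,n\}).
\end{equation}

As $s>2$, we can choose an integer $L$ with $2L^{1/s-1/2}\le1/n$. Take $N$ from Ramsey's theorem with $n'=nL$, and $y_1,\dots,y_N$ from Step 1. Call a set $I$ \emph{good} if $\|\sum_{i\in I}y_i\|\le5|I|^{1/s}$, and let $H$ be the set that Ramsey's theorem gives for this colouring. It suffices to find one good subset of $H$ of each size $d\le n$. Indeed, all subsets of $H$ of size at most $n$ are then good, and any $n$ of the $y_i$ with $i\in H$ satisfy \eqref{det}.

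Split $H$ into sets $G_1,\dots,G_n$ of size $L$, and let $X_j=y_{i_j}$, where the $i_j\in G_j$ are independent and uniform. For $\varphi$ in the unit ball of $Y^*$, the Cauchy--Schwarz inequality and \eqref{avg} give
\[
|\varphi(\E X_j)|\le\Big(\frac1L\sum_{i\in G_j}|\varphi(y_i)|^2\Big)^{1/2}
\le\Big(\frac1L\,\E\Big\|\sum_{i\in G_j}\varepsilon_iy_i\Big\|^2\Big)^{1/2}\le2L^{1/s-1/2}.
\]
Thus $\|\E X_j\|\le1/n$. Let $(X_j')$ be an independent copy of $(X_j)$. By Jensen's inequality, the symmetry of the independent variables $X_j-X_j'$, and \eqref{avg},
\[
\E\Big\|\sum_{j=1}^dX_j\Big\|\le1+\E\Big\|\sum_{j=1}^d(X_j-X_j')\Big\|
\le1+2\,\E\Big\|\sum_{j=1}^d\varepsilon_jX_j\Big\|\le1+4d^{1/s}\le5d^{1/s}.
\]
So some value of $\{i_1,\dots,i_d\}$ is good.

\smallskip
\emph{Step 3. General coefficients.} If $a_j\ge0$ and $\|a\|_t\le1$, at most $\tau^{-t}$ of the $a_j$ exceed $\tau$. By \eqref{det},
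\[
\Big\|\sum_{j=1}^na_jz_j\Big\|=\Big\|\int_0^1\sum_{j:\,a_j>\tau}z_j\,d\tau\Big\|\le5\int_0^1\tau^{-t/s}\,d\tau=\frac{5s}{s-t}.
\]
Splitting the real and imaginary parts of an arbitrary $a$ into positive and negative parts, we obtain the lemma with $M=20s/(s-t)$.
\end{proof}

\end{document}
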